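# An Exact Morse Index Formula for Sequences of Harmonic Maps from Degenerating Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Morse index and the nullity of harmonic maps of bounded energy on degenerating Riemann surfaces. Up to the index of the limit map, they equal those of a problem for geodesics with a boundary potential, corrected by an exponentially small form of bounded rank. The necks may have unbounded length, the bubbling is arbitrary, and the result holds for all smooth conformally invariant Lagrangians. We also prove explicit two-sided bounds in terms of a network of geodesics. These extend the inequalities of Da Lio, Rivière and Schlagenhauf, and an example shows that their upper bound needs this modification when a bubble concentrates at a point of a collar.

## 1 Introduction

Let $\mathcal N$ be a closed smooth Riemannian manifold of dimension $n$ and let $\omega$ be a smooth 2-form on $\mathcal N$. We consider critical points of
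$$E(u)=\int_\Sigma \tfrac12|du|^2\,d\mathrm{vol}+u^*\omega$$
on closed Riemann surfaces. For $\omega=0$ these are the harmonic maps. *All integrals over surfaces are divided by $2\pi$.* We write $\operatorname{Ind}$ and $\operatorname{Null}$ for the index and nullity of a quadratic form, and $\operatorname{Ind}^*=\operatorname{Ind}+\operatorname{Null}$. For a critical map $u$ these refer to the second variation $Q_u$.

On a fixed surface, $\operatorname{Ind}^*$ is upper semicontinuous under bubbling [Y, DGR, HL]. When the surface degenerates, the collars converge to geodesics [CT, Z, CLW], which can carry index [LLW]. Short geodesics were treated in [DGR], and geodesics of finite length in [DRS]. The resulting upper and lower bounds differ by the whole nullity of the limit. This leads to the question:

> *Can the index and the nullity be computed, and not only estimated, as the domain degenerates?*

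**Degenerating Riemann Surfaces.** Let $u_k:\Sigma_k\to\mathcal N$ be critical maps of bounded Dirichlet energy on closed connected surfaces of fixed genus. We use the Deligne–Mumford and bubble tree compactness theorems ([P, Z], and [LR] for $\omega\ne0$) in the following form.

Along a subsequence there are a closed, possibly disconnected, Riemann surface $(S,h)$, a smooth critical map $u:S\to\mathcal N$, and a finite set $P\subset S$ divided into pairs. Each $p\in P$ is the centre of a conformal disc $D_p$, with $D_p\setminus\{p\}=[0,\infty)\times S^1\ni(t,\theta)$. Let $S_0$ be the complement of the open discs.

* The surface $\Sigma_k$ is conformally $(S_0,h_k)$ with a *neck* $[0,T_k^j]\times S^1$ glued in for the $j$-th pair. Here $T_k^j\to\infty$, $h_k\to h$ smoothly on $S$, and $h_k=h$ near the discs.
* Identifying each half of a neck with the initial part of the corresponding punctured disc, $u_k\to u$ in $C^\infty_{loc}(S\setminus P)$.
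* With $\mathsf d=\min(t,T_k^j-t)$ and the flat metric on the necks,
$$\lim_{A\to\infty}\limsup_{k\to\infty}\ \sup_{\mathsf d\ge A}|du_k|=0.\tag{1.1}$$

The components of $u$ are the base map, the bubbles, and the constant spheres at which the bubble tree branches. We set
$$K=\ker Q_u,\qquad T_k=\min_jT_k^j,\qquad \varepsilon_k=e^{-T_k/6}.$$

**Geodesics.** Lemma 2.1 provides geodesics $\gamma_k^j:[0,T_k^j]\to\mathcal N$, of speed $v=v_k^j\to0$, which approximate $u_k$ along the whole neck. We may assume that their lengths converge to limits $L^j\in[0,\infty]$. Their total index form is
$$I_k(X)=\sum_j\int_0^{T_k^j}|\dot X|^2-R(X,\dot\gamma_k^j,\dot\gamma_k^j,X)\,dt .$$
The endpoints of the necks are labelled by $P$. Derivatives at an endpoint are taken in the direction pointing into the neck.

The closest earlier result is the following statement for harmonic maps and genus at least two.

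**Theorem 1.1** (as stated in [DRS, Theorem 1.2]). *Suppose that all $L^j$ are finite. Let $u^i$ run over the base map and the nonconstant bubbles, and $\gamma^j_\infty$ over the limiting segments with fixed endpoints. Then for large $k$*
$$\sum_i\operatorname{Ind}(u^i)+\sum_j\operatorname{Ind}(\gamma_\infty^j)\le\operatorname{Ind}(u_k)\le\operatorname{Ind}^*(u_k)\le\sum_i\operatorname{Ind}^*(u^i)+\sum_j\operatorname{Ind}^*(\gamma_\infty^j).\tag{1.2}$$

The upper bound is proved in [DRS] for one collar without bubbles, and sketched for one bubble. The other cases and the lower bound are deferred there.

We replace (1.2) by an equality which needs no hypothesis. Given a function $F_k$ on an open subset of $K\times\mathcal N^P$, define for $a\in K$ and curves $\gamma=(\gamma^j)$
$$\mathcal F_k(a,\gamma)=F_k(a,\gamma|_P)+\sum_j\frac12\int_0^{T_k^j}|\dot\gamma^j|^2dt .$$
Variations at $(a,\gamma_k)$ form the space $\mathcal H_k$ of pairs $(J,X)$, where $J\in K$ and $X$ is a $W^{1,2}$ field along the $\gamma_k^j$ with free endpoints. We call $b=(J,X|_P)$ the *boundary value* of $(J,X)$.

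**Theorem 1.2.** *If the discs are small enough, there are functions $F_k\to F$ in $C^3$ near $(0,u|_P)$, determined by $u$ and $h_k$ and independent of the necks, with the following properties for large $k$.*

1. *There are $a_k\to0$ with $|d\mathcal F_k(a_k,\gamma_k)(J,X)|\le C\varepsilon_k|b|$.*
2. *Let $q_k=\nabla^2F_k(a_k,\gamma_k|_P)(b,b)+I_k(X)$ be the Hessian of $\mathcal F_k$ at this point. There is a quadratic form $r_k$ in $b$ alone, with $|r_k|\le C\varepsilon_k|b|^2$, such that*
$$\operatorname{Ind}(u_k)=\operatorname{Ind}(u)+\operatorname{Ind}(q_k+r_k),\qquad \operatorname{Null}(u_k)=\operatorname{Null}(q_k+r_k).\tag{1.3}$$
3. *The point $(0,u|_P)$ is critical for $F$, with Hessian $(J,y)\mapsto\langle G^{-1}(y-J|_P),\,y-J|_P\rangle$. The positive definite matrix $G$ is the regularized Green matrix of the Jacobi operator at $P$.*

In particular $\operatorname{Ind}(u_k)=\operatorname{Ind}(u)+\operatorname{Ind}(q_k)$ and $\operatorname{Null}(u_k)=0$, unless $q_k-\nu|b|^2$ is degenerate for some $|\nu|\le C\varepsilon_k$. An error term cannot be avoided (Remark 4.1). We have not optimized the exponent $1/6$.

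The function $F_k$ is a renormalized energy and is not explicit in general. Its leading part often is. Call a component of $S$ *unobstructed* if its Jacobi fields parametrize a smooth family $U_a$ of critical maps, with $U_0=u$ and $\partial_aU|_{a=0}=\mathrm{id}$, which is a smooth limit of families $U_{k,a}$ of critical maps for $h_k$. Constant components, nondegenerate components and spheres with integrable Jacobi fields are examples. Let $K'\subset K$ consist of the Jacobi fields on the unobstructed components, and put $U_a=u$ on the other components.

**Corollary 1.3.** *Suppose that $L^j<\infty$ and $T_k^j/T_k\to t_j<\infty$ for all $j$. Along a subsequence, let $\gamma_\infty^j=\lim\gamma_k^j(T_k\,\cdot)$. Then $(0,\gamma_\infty)$ is a critical point of*
$$\mathcal E(a,\gamma)=\sum_j\frac12\int_0^{t_j}|\dot\gamma^j|^2,\qquad a\in K',\quad\gamma|_P=U_a|_P .$$
*With $\nabla^2\mathcal E$ its Hessian there, for large $k$*
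$$\operatorname{Ind}(\nabla^2\mathcal E)\le\operatorname{Ind}(u_k)-\operatorname{Ind}(u)\le\operatorname{Ind}^*(u_k)-\operatorname{Ind}(u)\le\operatorname{Ind}^*(\nabla^2\mathcal E)+\dim K/K' .$$

Thus focal points replace conjugate points. If $K'=K$ and $\nabla^2\mathcal E$ is nondegenerate, the index is determined, however large $K$ is.

We also give explicit bounds for arbitrary lengths and moduli. For this statement, replace $\gamma_k^j$ by its constant limit whenever $L^j=0$. Let $S^{nc}$ be the union of the components on which $u$ is nonconstant. Identify $T_{\gamma_k(p)}\mathcal N$ with $T_{u(p)}\mathcal N$ by parallel transport. Let $\mathcal V_k$ be the space of $W^{1,2}$ fields along the $\gamma^j_k$ which vanish at $P\cap S^{nc}$ and take a common value at the points of each constant component. Put
$$\mathcal W_k(X)=\sum_j\int_0^{T^j_k} e^{-v\mathsf d}\big(|\dot X|^2+v^2|X|^2\big)dt .$$
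The weight decays exponentially in the arclength from the endpoints.

**Theorem 1.4.** *For $0<\epsilon\le\frac12$ and large $k$, with the forms $I_k\pm\epsilon\mathcal W_k$ taken on $\mathcal V_k$,*
$$\operatorname{Ind}(u)+\operatorname{Ind}(I_k+\epsilon\mathcal W_k)\le\operatorname{Ind}(u_k)\le\operatorname{Ind}^*(u_k)\le\operatorname{Ind}^*(u|_{S^{nc}})+\operatorname{Ind}^*(I_k-\epsilon\mathcal W_k).$$
*In the setting of Theorem 1.1, the lower bound in (1.2) always holds. The upper bound holds if the constant spheres created by bubbling meet only necks with $L^j=0$.*

The last condition cannot be dropped, already in the one-bubble configuration of [DRS, Appendix 5.2].

**Proposition 1.5.** *Let $m\ge21$. There are a closed manifold $\mathcal N^{m+3}$ and two sequences of harmonic maps into it from degenerating surfaces of genus two, with the same base map, the same single bubble and the same geodesic segments of finite length. The right side of (1.2) equals $20$. For large $k$, one sequence has index $0$ and the other has index $m$.*

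To prove Theorem 1.2 we construct solutions on $S\setminus P$ asymptotic to geodesic rays, and let $F_k$ be their renormalized energy. This is modelled on the centre manifold description of cylindrical ends in gauge theory [MMR]. Differentiating these solutions gives almost Jacobi fields along $u_k$. We then compare indices by crossing forms [RS]. For fixed linear operators, related reductions to graphs appear in [CLM, EP, G].

Section 2 contains the analysis of the collars and the construction of $F_k$. Section 3 reduces the second variation to $\mathcal H_k$. The theorems are proved in Section 4, and Proposition 1.5 in the Appendix.

## 2 Collar Analysis

### 2.1 Collar Framework

On $S\setminus P$ and $\Sigma_k$ we use conformal metrics equal to $dt^2+d\theta^2$ on the ends and necks. In weights we set $t=0$ on $S_0$. Shrinking the discs by a factor $e^{-A}$ replaces $t$ by $t-A$. We do this finitely many times and then take $k$ large. Constants $C_0$ are unaffected by further shrinking, whereas constants $C$ may depend on the discs. Neither depends on $k$.

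With $H=d\omega$, in conformal coordinates,
$$Q_u(w)=\int|\nabla w|^2-\sum_iR(w,u_i,u_i,w)+(\nabla_wH)(w,u_1,u_2)+H(w,\nabla_1w,u_2)+H(w,u_1,\nabla_2w).\tag{2.1}$$
We denote the associated Jacobi operator by $\mathcal J_u$.

Choose, component by component, a linear map $\alpha$ from sections of $u^{-1}T\mathcal N$ to $K$ with $\alpha|_K=\mathrm{id}$, given by integration against smooth sections supported away from $P$. We take the discs disjoint from these supports. For maps $U$ close to $u$ on $S_0$, put $\alpha(U)=\alpha(\exp_u^{-1}U)$. For $\lambda\in K^*$, let $\lambda\cdot\nabla\alpha$ be the $L^2$ gradient of $\lambda\circ\alpha$.

### 2.2 Pointwise Control in the Collars

**Lemma 2.1.** *On each neck there is a geodesic $\gamma_k^j$ with speed tending to $0$ such that $u_k=\exp_{\gamma_k^j(t)}\zeta_k$ and*
$$\sum_{i\le3}|\nabla^i\zeta_k|\le\vartheta\, e^{-0.7\,\mathsf d}.\tag{2.2}$$
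*The constant $\vartheta$ tends to $0$ as the discs shrink. Moreover $x_k:=\gamma_k|_P\to u|_P$.*

*Proof.* Embed $\mathcal N$ in Euclidean space. By (1.1) we may assume that $|du_k|\le\epsilon_0$ on a slightly longer cylinder, with $\epsilon_0$ small. Then $w=\partial_\theta u_k$ solves a linear system $\Delta w=\mathsf a\cdot\nabla w+\mathsf b w$ whose coefficients are $O(\epsilon_0)$, as are their derivatives. As in [P], Wirtinger's inequality shows that $g(t)=\int_{S^1}|w|^2$ satisfies
$$g''\ge(2-C_0\epsilon_0)g\ge(1.4)^2g .$$
By the maximum principle and interior estimates, $w$ and its derivatives are $O(e^{-0.7\mathsf d})$.

Hence $c(t)=u_k(t,0)$ solves the geodesic equation up to $O(e^{-0.7\mathsf d})$. Let $\gamma$ be the geodesic with the same position and velocity as $c$ at $T_k^j/2$. Its speed tends to $0$ by (1.1). For small $\epsilon_0$, the function $f=\frac1{10}|c-\gamma|+|\dot c-\dot\gamma|$ satisfies $|f'|\le\frac15f+C_0e^{-0.7\mathsf d}$. So for $t\le T_k^j/2$
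$$f(t)\le C_0\int_t^{T_k^j/2}e^{(s-t)/5}e^{-0.7s}ds\le C_0e^{-0.7t},$$
and likewise on the other half. The differential equation controls the higher derivatives.

Shrinking the discs and restricting $\gamma$ gives (2.2) with $\vartheta=C_0e^{-0.7A}$. Letting $k\to\infty$ and then $t\to\infty$ in (2.2) gives $x_k\to u|_P$. ∎

### 2.3 The Boundary Potential

For $0<\beta<1$, let $C^i_\beta$ be the space of sections $\eta$ of $u^{-1}T\mathcal N$ over $S\setminus P$ with $e^{\beta t}\eta$ bounded in $C^{i,1/2}$. Trivialize the bundle on $D_p$ by parallel transport to $u(p)$. Consider the problem
$$\mathcal J_uw=g+\lambda\cdot\nabla\alpha,\qquad\alpha(w)=a,\qquad w-y_p-t\xi_p\in C^2_\beta\ \text{ on each end}.\tag{2.3}$$

Given $g\in C^0_\beta$, $a$ and $\xi$, it has a unique solution $(w,\lambda,y)$. Indeed, subtracting a cut-off of $t\xi_p$ reduces us to $\xi=0$. In the disc coordinate $z$, the right side is then $O(|z|^{\beta-2})$, which lies in $L^s$ for some $s>1$. The Fredholm alternative on $S$ gives a unique $\lambda$ and a unique $w\in W^{2,s}\subset C^0$. On the ends $\Delta w=O(e^{-\beta t})$, and Fourier expansion gives the asymptotics.

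For $g=0$ and $a=0$, write $y=G\xi$. Shrinking the discs replaces $G$ by $G+A\,\mathrm{id}$ and makes the remainder exponentially small. We may therefore assume, for these solutions, that
$$\langle G\xi,\xi\rangle\ge|\xi|^2,\qquad \sum_p\sup_\theta|w_p(0,\theta)-y_p|^2\le\tfrac14|y|^2 .\tag{2.4}$$
In particular, (2.3) is also uniquely solvable with $y$ prescribed instead of $\xi$.

Fix an orthonormal frame field near each $u(p)$. For $x_p$ near $u(p)$ and small $\xi_p\in\mathbb R^n\cong T_{x_p}\mathcal N$, let $\gamma_{x,\xi}$ be the geodesic ray with these initial data, and let $\mathsf f(t)$ be the parallel transport of the frame along it. Define
$$\Psi(x,\xi,\eta)=\begin{cases}\exp_u\eta&\text{on }S_0,\\ \exp_{\gamma_{x,\xi}(t)}(\mathsf f(t)\zeta),\quad\zeta=\exp_{u(p)}^{-1}\exp_u\eta,&\text{for }t\ge1.\end{cases}$$
For $0\le t\le1$ use the second formula, with $(x,\xi)$ multiplied in normal coordinates by a cut-off function of $t$.

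Let $\mathbf z=(\xi,\eta,\lambda)$ range over $\mathcal X_\beta=(\mathbb R^n)^P\times C^2_\beta\times K^*$, and let $\mathcal Y_\beta=C^0_\beta\times K$. Put
$$\mathcal G_k(a,x;\mathbf z)=\Big((\partial_\eta\Psi)^{-1}(\nabla E-\lambda\cdot\nabla\alpha)(\Psi),\ \alpha(\eta)-a\Big).$$
The gradients refer to the conformal class of $h_k$. We allow $k=\infty$, with $h_\infty=h$.

**Proposition 2.2.** *There are a closed ball $\mathcal B$ about $0$ in $\mathcal X_{2/3}$ and a neighbourhood $\mathcal O$ of $(0,u|_P)$ such that, for large $k\le\infty$ and $(a,x)\in\mathcal O$, the equation $\mathcal G_k=0$ has a unique solution $\mathbf z_k(a,x)\in\mathcal B$. Moreover*
$$\|\mathbf z-\mathbf z_k(a,x)\|_{\mathcal X_{1/3}}\le C\|\mathcal G_k(a,x;\mathbf z)\|_{\mathcal Y_{1/3}}\qquad(\mathbf z\in\mathcal B).\tag{2.5}$$
*The maps $\mathbf z_k$ are bounded in $C^{2,1}(\mathcal O,\mathcal X_{1/2})$ and converge to $\mathbf z_\infty$ in $C^2(\mathcal O,\mathcal X_{1/3})$.*

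*Proof.* Let $\sigma=1/100$ and $\frac13\le\beta\le\frac23$. The frame $\mathsf f$ solves an ordinary differential equation on the frame bundle which is linear in $\xi$. Its derivatives of order $i\le5$ in $(x,\xi)$ are therefore $O((1+t)^ie^{C|\xi|t})$. For small $\xi$, their products of total order at most $5$ are $O(e^{\sigma t})$.

For $t\ge1$ the first component of $\mathcal G_k$ is, up to the invertible factor $\partial\zeta/\partial\eta$,
$$-\Delta\zeta+\mathsf N(\mathsf f,\xi,\zeta,\nabla\zeta).$$
Here $\mathsf N$ is smooth and quadratic in $(\xi,\nabla\zeta)$. It vanishes for $\zeta=\nabla\zeta=0$, because geodesics are critical maps. This has two consequences.

(a) Near the base point $(0,u|_P;0)$, the map $\mathcal G_k$ has bounded derivatives up to order four from $\mathcal O\times\mathcal X_\beta$ to $\mathcal Y_{\beta-\sigma}$. Its restriction to $\eta=0$ has this property with values in $\mathcal Y_{2/3}$, since then $\zeta=O(e^{-t})$.

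(b) The operator $\partial_\eta\mathcal G_k$ maps $C^2_\beta$ to $\mathcal Y_\beta$. It is as close in norm as we wish to $\partial_\eta\mathcal G_\infty$ at the base point, if $\mathcal B$ and $\mathcal O$ are small and $k$ is large. Indeed, the coefficients of the difference are small on compact sets and are $O(|\xi|+e^{-2t/3})$ on the ends.

Let $L=D_{\mathbf z}\mathcal G_\infty$ at the base point. It corresponds to (2.3) with $y=0$, so it is an isomorphism $\mathcal X_\beta\to\mathcal Y_\beta$. By (b) and the second part of (a), the map $\mathbf z\mapsto\mathbf z-L^{-1}\mathcal G_k$ preserves a small ball $\mathcal B$, once $\mathcal O$ is small and $k$ is large.

By (b) and the first part of (a), $D_{\mathbf z}\mathcal G_k-L$ is small on $\mathcal B$ as an operator $\mathcal X_\beta\to\mathcal Y_\beta$ for $\beta\le0.65$. So the map is a contraction for these norms, in which $\mathcal B$ is complete. This gives existence, uniqueness, (2.5), and Lipschitz dependence on $(a,x)$ in $\mathcal X_{0.65}$.

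Regularity follows as for centre manifolds [VG]. Suppose that $\mathbf z_k$ is $C^{i,1}$ into $\mathcal X_\beta$, with $i\le1$. Take a difference quotient of the $i$ times differentiated equation. By (a), $D_{\mathbf z}\mathcal G_k$ applied to the difference quotient of $D^i\mathbf z_k$ converges in $\mathcal Y_{\beta-\sigma}$. This operator is uniformly invertible, so the quotient converges in $\mathcal X_{\beta-\sigma}$. Subtracting the resulting equations at two points shows that $D^{i+1}\mathbf z_k$ is Lipschitz into $\mathcal X_{\beta-2\sigma}$. Two such steps give the stated bound.

Finally, $\mathbf z_k\to\mathbf z_\infty$ uniformly by (2.5), and in $C^2$ by interpolation. ∎

For $(\xi,\eta,\lambda)=\mathbf z_k(a,x)$ and $U=\Psi(x,\xi,\eta)$ we define
$$F_k(a,x)=\lim_{R\to\infty}\Big(E(U;\{t\le R\})-\frac R2\sum_p|\xi_p|^2\Big).$$
Vary $(a,x)$, and let $Y_p$ be the variation field of the ray at $p$. The first term varies by $\lambda\cdot\delta a+\sum_p\langle\dot\gamma_{x,\xi},Y_p\rangle(R)+O(e^{-R/3})$. The energy $\frac R2|\xi_p|^2$ of the ray varies by $\langle\dot\gamma_{x,\xi},Y_p\rangle\big|_0^R$. Hence
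$$dF_k=\lambda\cdot da+\sum_p\langle\xi_p,dx_p\rangle .\tag{2.6}$$
Thus the $F_k$ are bounded in $C^{3,1}$ and converge in $C^3$ to $F=F_\infty$.

At the base point $\mathbf z_\infty=0$. Its derivative in the direction $(J,y)$ is given by (2.3) with $g=0$ and $a=J$. For $y=J|_P$ the solution is $w=J$, with $\xi=0$ and $\lambda=0$. For $J=0$ it has $\xi=G^{-1}y$. This proves part 3 of Theorem 1.2.

### 2.4 Convergence Behavior in the Collars

Let $\Sigma_k'$ be $\Sigma_k$ cut along the middle circles of the necks, viewed as a subset of $S\setminus P$. On the necks we identify $T_{u_k}\mathcal N$ with $T_{\gamma_k}\mathcal N$ by parallel transport, and we use a parallel frame along $\gamma_k$. A bar denotes the mean over a circle. Put $a_k=\alpha(u_k)$.

**Lemma 2.3.** *Part 1 of Theorem 1.2 holds. Moreover, to each $b=(J,y)$ one can assign linearly a field $W$ along $u_k|_{\Sigma_k'}$, Jacobi fields $Y=(Y_p)$ along the half geodesics, and $\delta\lambda\in K^*$, with the following properties, where $V=W-Y$.*

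(i) *$d\alpha(W)=J$, $\ Y(0)=y$, $\ |Y|+|\dot Y|\le Ce^{\sigma t}|b|$, and $\sum_{i\le2}|\nabla^iV|\le Ce^{-t/2}|b|$.*

(ii) *$\mathcal J_{u_k}W=\delta\lambda\cdot\nabla\alpha+O(\varepsilon_ke^{-t/4}|b|)$.*

(iii) *$\nabla^2F_k(a_k,x_k)(b,b')=\delta\lambda\cdot J'+\langle\dot Y(0),y'\rangle+O(\varepsilon_k|b||b'|)$.*

(iv) *If $J=0$, then $|\dot Y(0)|\le2|y|$ and $|\bar V(0)|\le\frac34|y|$.*

*Proof.* Extend $u_k|_{\Sigma'_k}$ to $S\setminus P$ by prolonging $\gamma_k^j$ and cutting off $\zeta_k$ on $T_k^j/2\le t\le T_k^j/2+1$. The result is $\Psi(x_k,\xi_k,\eta_k)$, where $\xi_k=\dot\gamma_k|_P$. By (2.2) and local convergence, $\hat{\mathbf z}_k=(\xi_k,\eta_k,0)$ tends to $0$ in $\mathcal X_{2/3}$.

The error $\mathcal G_k(a_k,x_k;\hat{\mathbf z}_k)$ is supported in the cut-off regions, where it has size $O(e^{-0.35T_k^j})$. Since $0.35-\frac16>\frac16$, (2.5) gives
$$\|\hat{\mathbf z}_k-\mathbf z_k(a_k,x_k)\|_{\mathcal X_{1/3}}\le C\varepsilon_k.\tag{2.7}$$
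By (2.6), $d\mathcal F_k(J,X)=\lambda\cdot J+\langle\xi-\xi_k,X|_P\rangle$, with $\lambda$ and $\xi$ taken from $\mathbf z_k(a_k,x_k)$. Part 1 follows.

Now put
$$(\delta\xi,\delta\eta,\delta\lambda)=D\mathbf z_k(a_k,x_k)b,\qquad W=D\Psi(x_k,\xi_k,\eta_k)(y,\delta\xi,\delta\eta).$$
Let $Y$ be the variation of $\gamma_{x,\xi}$ at $(x_k,\xi_k)$ in the direction $(y,\delta\xi)$. Then (i) follows from Proposition 2.2.

The vector $(b,D\mathbf z_kb)$ is annihilated by $D\mathcal G_k$ at $\mathbf z_k(a_k,x_k)$. By (a) and (2.7), its image under $D\mathcal G_k$ at $\hat{\mathbf z}_k$ is $O(\varepsilon_k|b|)$ in $\mathcal Y_{1/3-\sigma}$. On $\Sigma_k'$ the map $u_k$ is critical, so there the first component of this image is $(\partial_\eta\Psi)^{-1}(\mathcal J_{u_k}W-\delta\lambda\cdot\nabla\alpha)$. This proves (ii).

For (iii), differentiate (2.6) covariantly and use (2.7). Finally, for $J=0$ the fields $W$ and $Y$ converge locally to the solution of (2.3) and its asymptotes. So (iv) follows from (2.4). ∎

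## 3 Stability of the Morse Index

Write $Q=Q_{u_k}$. Let $Q_\gamma$ be the form (2.1) of the maps $(t,\theta)\mapsto\gamma_k^j(t)$ on the necks. The splitting $w=\bar w+(w-\bar w)$ is $Q_\gamma$-orthogonal, and $Q_\gamma(\bar w)=I_k(\bar w)$. On $\Sigma_k'$ we use the norm
$$\|w\|_*^2=\int e^{-t/3}\big(|w|^2+|\nabla w|^2\big),$$
with derivatives on the necks taken in the parallel frame. By (2.2), the difference $D=Q-Q_\gamma$ on the necks satisfies
$$|D(w,w')|\le C_0\vartheta\int e^{-2t/3}(|w|+|\nabla w|)(|w'|+|\nabla w'|).\tag{3.1}$$

### 3.1 Variations with Zero Mean in the Necks

Let $V_k$ be the space of $W^{1,2}$ sections of $u_k^{-1}T\mathcal N$. Define
$$\pi_k:V_k\to\mathcal H_k,\quad\pi_kw=(d\alpha(w),\bar w),\qquad V_k^0=\ker\pi_k.$$
Fix a compact domain $S_*\subset S\setminus P$ meeting every component, and put $\|w\|^2=\int|\nabla w|^2+\int_{S_*}|w|^2$, on $S$ or on $\Sigma_k$. For small $\vartheta$, Wirtinger's inequality gives
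$$\int_{\text{necks}}|w|^2\le C_0\|w\|^2\qquad(w\in V_k^0).\tag{3.2}$$

**Lemma 3.1.** *For small discs and large $k$, the form $Q|_{V_k^0}$ has index $\operatorname{Ind}(u)$. The operator $\mathcal Q_0$ representing it in the norm $\|\cdot\|$ is invertible, with $\|\mathcal Q_0^{-1}\|\le C_0$.*

*Proof.* On $\ker\alpha$ the form $Q_u$ is nondegenerate and has index $\operatorname{Ind}(u)$. Points have zero capacity, so we can approximate its negative spectral subspace by a space $\mathsf M\subset\ker\alpha$ of smooth fields vanishing near $P$. There is then $c\in(0,\frac12)$ with $Q_u\le-2c\|\cdot\|^2$ on $\mathsf M$ and $Q_u\ge2c\|\cdot\|^2$ on $\mathsf M^\perp\cap\ker\alpha$.

Take the discs disjoint from $S_*$ and from the supports of these fields. The differential of $\exp_u$ carries $\mathsf M$ to a space $\mathsf M_k\subset V_k^0$, on which $Q\le-c\|\cdot\|^2$ for large $k$.

By min–max it remains to show that $Q\ge c\|\cdot\|^2$ on $\mathsf M_k^\perp\cap V_k^0$. Suppose that unit vectors $w_k$ violate this. A subsequence converges weakly on compact sets to some $w\in W^{1,2}(S)$, with $w\in\mathsf M^\perp\cap\ker\alpha$ and $\|w\|\le1$. The lower order terms in (2.1) converge on compact sets by Rellich's theorem. They are uniformly small on the rest of the necks by (1.1) and (3.2). Hence $\lim Q(w_k)=1-\|w\|^2+Q_u(w)\ge2c$, a contradiction. ∎

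### 3.2 Reduction to the Geodesics

For $\mathbf x=(J,X)\in\mathcal H_k$ put $\|\mathbf x\|_*^2=|J|^2+\|X\|_*^2$. Let $W,Y,V$ be the fields assigned to its boundary value $b$. Put $Z=X-Y$ on the half necks and $Z=0$ on $S_0$. Then $Z(0)=0$, and $|b|+\|Z\|_*\le C\|\mathbf x\|_*$. Since the speeds tend to $0$, Lemma 2.3(iv) gives
$$\|Z\|_*\le C_0\|X\|_*\qquad\text{if }J=0.\tag{3.3}$$
Primes will denote the same objects for a second vector $\mathbf x'$.

**Proposition 3.2.** *There is a symmetric form $\rho$ on $\mathcal H_k$ such that*
$$\operatorname{Ind}(u_k)=\operatorname{Ind}(u)+\operatorname{Ind}(q_k+\rho),\qquad\operatorname{Null}(u_k)=\operatorname{Null}(q_k+\rho),$$
$$|\rho(\mathbf x,\mathbf x')|\le C_0\vartheta\|Z\|_*\|Z'\|_*+C\varepsilon_k\|\mathbf x\|_*\|\mathbf x'\|_*.\tag{3.4}$$

*Proof.* Let $\psi(t)$ decrease from $1$ to $0$ inside the last unit interval of each half neck. Put $\tilde W=W-(1-\psi)V$ and $\Phi\mathbf x=\tilde W+Z$. On the necks $\Phi\mathbf x=X+\psi V$, so $\Phi\mathbf x\in V_k$.

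The map $\pi_k\Phi\mathbf x=(J,X+\psi\bar V)$ is a finite rank perturbation of the identity. If it vanishes at $\mathbf x$, then $J=0$ and $y+\bar V(0)=0$. Lemma 2.3(iv) gives $y=0$, and then $X=0$. Hence
$$V_k=\Phi(\mathcal H_k)\oplus V_k^0 .$$

Integrating by parts on $\Sigma_k'$ and using Lemma 2.3(i) and (ii), we get for every $W^{1,2}$ field $w$ on $\Sigma'_k$
$$Q(\tilde W,w)=\delta\lambda\cdot d\alpha(w)+\sum_p\langle\dot Y_p,\bar w\rangle(T_k^j/2)+O(\varepsilon_k|b|\,\|w\|_*).\tag{3.5}$$
Here the errors from $\psi$ and from the boundary circles have size $O(e^{-T_k^j/4}|b|)$. The $W^{1,2}$ norm of $w$ on the last unit interval is $O(e^{T_k^j/12}\|w\|_*)$, so these errors are of the stated order.

Similarly, let $\mathbf y=(J,Y)$, and extend $q_k$ to fields with jumps at the midpoints. Lemma 2.3(iii) gives
$$q_k(\mathbf y,\mathbf x')=\delta\lambda\cdot J'+\sum_p\langle\dot Y_p,X'\rangle(T_k^j/2)+O(\varepsilon_k|b||b'|).\tag{3.6}$$

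Now compare term by term
$$Q(\Phi\mathbf x,\Phi\mathbf x')=Q(\tilde W,\Phi\mathbf x')+Q(Z,\tilde W')+Q(Z,Z'),$$
$$q_k(\mathbf x,\mathbf x')=q_k(\mathbf y,\mathbf x')+q_k((0,Z),\mathbf y')+I_k(Z,Z').$$
By (3.5) and (3.6),
$$Q(\Phi\mathbf x,\Phi\mathbf x')=q_k(\mathbf x,\mathbf x')+D(Z,Z')+O(\varepsilon_k\|\mathbf x\|_*\|\mathbf x'\|_*).$$

For $w\in V_k^0$ the main terms of (3.5) vanish, and $Q_\gamma(Z,w)=0$. By (3.1) and (3.2), the vector $\ell_{\mathbf x}\in V_k^0$ representing $Q(\Phi\mathbf x,\cdot)$ therefore satisfies
$$\|\ell_{\mathbf x}\|\le C_0\vartheta\|Z\|_*+C\varepsilon_k|b|.$$
The vectors $\Phi\mathbf x-\mathcal Q_0^{-1}\ell_{\mathbf x}$ form the $Q$-orthogonal complement of $V_k^0$. On it, $Q$ equals $Q(\Phi\mathbf x,\Phi\mathbf x')-\langle\mathcal Q_0^{-1}\ell_{\mathbf x},\ell_{\mathbf x'}\rangle$. Call this form $q_k+\rho$ and apply Lemma 3.1. ∎

The first term in (3.4) does not tend to zero with $k$. The next estimate will make it negligible on kernel elements, which is enough.

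**Lemma 3.3.** *If $Z(0)=0$ and $k$ is large, then*
$$\|Z\|_*\le74\sup\{I_k(Z,X')\ ;\ \|X'\|_*\le1,\ X'=0\text{ at the midpoints}\}.$$

*Proof.* Let $\mathsf m^2=\int e^{-t/3}|\dot Z|^2$ and $X'(t)=-\int_t^{T_k^j/2}e^{-s/3}\dot Z\,ds$. Young's convolution inequality gives
$$\int e^{-t/3}|Z|^2\le36\,\mathsf m^2,\qquad\int e^{t/3}|X'|^2\le36\,\mathsf m^2 .$$
Thus $\|Z\|_*\|X'\|_*\le37\mathsf m^2$, while $I_k(Z,X')\ge(1-C_0\max_j(v_k^j)^2)\,\mathsf m^2\ge\frac12\mathsf m^2$. ∎

## 4 Proof of Main Theorem 1.2 and of the Explicit Bounds

### 4.1 Proof of Theorem 1.2

Only part 2 remains. We use a standard fact from first order perturbation theory (see [RS]). Let $p_s$, $0\le s\le1$, be an affine path of bounded forms with positive essential spectrum. If $\partial_sp_s$ is positive definite on $\ker p_s$ for every $s$, then eigenvalues cross zero only upwards, and
$$\operatorname{Ind}(p_0)-\operatorname{Ind}^*(p_1)=\sum_{0<s<1}\operatorname{Null}(p_s)\ge0.\tag{4.1}$$

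Put $q^\nu=q_k-\nu|b|^2$ and $\mu=M\varepsilon_k$, with $M\ge1$ to be chosen.

**Claim.** $\operatorname{Ind}^*(q^{-\mu})\le\operatorname{Ind}(q_k+\rho)\le\operatorname{Ind}^*(q_k+\rho)\le\operatorname{Ind}(q^{\mu})$.

Consider the two paths $p_s=q_k+(1-s)\rho\pm s\mu|b|^2$. For small $\vartheta$, (3.4) gives $p_s\ge\frac12\int|\dot X|^2-C(|b|^2+\int|X|^2)$, so the essential spectrum is positive.

Let $0\ne\mathbf x\in\ker p_s$. Test with $(0,X')$, where $X'$ vanishes at the midpoints. By (3.6), (3.4) and (3.3),
$$|I_k(Z,X')|\le\big(C_0\vartheta\|Z\|_*+CM\varepsilon_k\|\mathbf x\|_*\big)\|X'\|_* .$$
We now fix the discs so that $74C_0\vartheta\le\frac12$. Lemma 3.3 gives $\|Z\|_*\le CM\varepsilon_k\|\mathbf x\|_*$. Since $\|\mathbf x\|_*\le C|b|+\|Z\|_*$, it follows that $\|\mathbf x\|_*\le C|b|$ for large $k$. Therefore
$$|\rho(\mathbf x,\mathbf x)|\le C(M^2\varepsilon_k^2+\varepsilon_k)|b|^2,$$
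with $C$ independent of $M$. For $M>2C$ and large $k$, this is less than $\mu|b|^2$. So $\partial_sp_s=-\rho\pm\mu|b|^2$ is definite on $\ker p_s$, with sign $\pm$. Applying (4.1) to the first path and to the reverse of the second proves the Claim.

It remains to construct $r_k$. An element of $\ker q^\nu$ consists of Jacobi fields whose initial derivatives are linear functions of $b$. It therefore vanishes if $b=0$. By (4.1), the kernels of the $q^\nu$ with $|\nu|<\mu$ span a space of dimension
$$l=\operatorname{Ind}(q^\mu)-\operatorname{Ind}^*(q^{-\mu}).$$
This space has a basis $\mathbf x_i\in\ker q^{\nu_i}$ with orthonormal boundary values $b_i$. Its complement $\{b\perp b_1,\dots,b_l\}$ is orthogonal to it for every $q^\nu$. On the complement, $q_k$ is nondegenerate with index $\operatorname{Ind}^*(q^{-\mu})$. Put
$$r_k=\sum_{i=1}^l(\nu_i'-\nu_i)\langle b,b_i\rangle^2,\qquad\nu_i'\in\{-\mu,0,\mu\}.$$
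Then $|r_k|\le2\mu|b|^2$. The form $q_k+r_k$ has index $\operatorname{Ind}^*(q^{-\mu})+\#\{\nu_i'<0\}$ and nullity $\#\{\nu_i'=0\}$. By the Claim we can choose the $\nu_i'$ so that these are the index and nullity of $q_k+\rho$. Proposition 3.2 gives (1.3). ∎

### 4.2 Proof of Corollary 1.3

The function $F_k$ is a sum over the components of $S$. On an unobstructed component, reparametrize the family so that $\alpha(U_{k,a})=a$. By uniqueness in Proposition 2.2, $U_{k,a}$ is the solution with data $(a,U_{k,a}|_P)$, and it has $\xi=0$ and $\lambda=0$.

Use coordinates $(a,\nu)$ defined by $x_p=\exp_{U_{k,a}(p)}\nu_p$. By (2.6), $dF_k=0$ on $\{\nu=0\}$. By part 3 of Theorem 1.2, $\partial_\nu^2F_k\ge c>0$ near the base point. The $C^{3,1}$ bound gives
$$|\partial_aF_k|+|\partial_a^2F_k|\le C|\nu|^2,\qquad|\partial_a\partial_\nu F_k|\le C|\nu|.\tag{4.2}$$

By part 1, $T_k\,dF_k(a_k,x_k)\to\sum_p\langle\dot\gamma_\infty(p),dx_p\rangle$. Hence $|\nu|=O(1/T_k)$ at $(a_k,x_k)$. Now (4.2) gives $T_k\partial_aF_k\to0$, that is,
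$$\sum_p\langle\dot\gamma_\infty(p),J(p)\rangle=0\qquad(J\in K').$$
So $(0,\gamma_\infty)$ is critical for $\mathcal E$.

Restrict $q_k+r_k$ to $J\in K'$, which has codimension $\dim K/K'$. Let $\delta\nu$ be the $\nu$-component of $b$, with $\delta\nu_p=X(p)$ on the obstructed components. On the unobstructed ones write $\nabla^2F_k=\partial^2F_k-dF_k\circ\Gamma$, where $\Gamma$ denotes the Christoffel symbols of the new coordinates. After rescaling the intervals and choosing parallel frames, we have on a fixed Hilbert space
$$T_k(q_k+r_k)=\hat q+\Pi_k+o(1),\qquad\hat q=I_{\gamma_\infty}(X)-\sum_{p\ \text{unobstructed}}\langle\dot\gamma_\infty(p),\Gamma(b,b)_p\rangle .$$
Here $\Pi_k$ is $T_k\partial^2F_k$ on the unobstructed components and $T_k\nabla^2_xF_k$ on the others. By (4.2), $\Pi_k\to0$ on $\{\delta\nu=0\}$, and $\Pi_k\ge cT_k|\delta\nu|^2-o(1)|J|^2$ in general.

On $\{\delta\nu=0\}$ we have $\Gamma(b,b)_p=\nabla_s\partial_sU_{sJ}(p)|_{s=0}$. By the second variation formula for geodesics, $\hat q=\nabla^2\mathcal E$ there. So negative subspaces of $\nabla^2\mathcal E$ remain negative for large $k$.

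Next take a subspace of $\{\delta\nu=0\}$, of codimension $\operatorname{Ind}^*(\nabla^2\mathcal E)$, on which $\hat q$ is coercive. Its sum with a fixed complement of $\{\delta\nu=0\}$ is positive for large $k$, because of the term $cT_k|\delta\nu|^2$. Now apply (1.3). ∎

**Remark 4.1.** The error terms in parts 1 and 2 of Theorem 1.2 cannot both be removed. Let $u_k=\wp/k$, from a fixed torus to the round $S^2$. The limit is a constant torus with a bubble of degree two, and $\operatorname{Null}(u_k)=8$ by Riemann–Roch.

At a critical point of $\mathcal F_k$ with boundary data near $(0,u|_P)$ we have $\lambda=0$. On the torus, $|\partial_aF_k|$, $|\xi|$ and $|\nu|$ are then comparable, so (4.2) forces $\xi=0$. Thus the geodesic is constant and $\nu=0$ on both components. The Hessian there has nullity $2+10-2=10$.

### 4.3 Proof of Theorem 1.4

Let $R$ be large and put $\delta=e^{-2R/3}$. In this proof, $o(1)$ denotes quantities, uniform in $w$, which tend to $0$ as $k\to\infty$ and then $R\to\infty$. Constants do not depend on $R$. Set $v=0$ on $S_0$, and
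$$\mathfrak n(w)=\int_{\Sigma_k}e^{-v\mathsf d}\big(|\nabla w|^2+v^2|w|^2\big)+\int_{S_0\cap S^{nc}}|w|^2 .$$
Let $\Omega$ be the complement in $\Sigma_k$ of $S^{nc}\cap\{t<R\}$ and of $\{v\mathsf d>\delta\}$. Define $\Omega'\supset\Omega$ in the same way, with $R-1$ and $2\delta$.

**Claim 1.** $\int_\Omega(|du_k|^2+v^2)|w|^2\le C\delta\,\mathfrak n(w)$.

On necks with $L^j>0$, the one-dimensional Sobolev inequality in the arclength $vt$ gives
$$\int_{v\mathsf d\le2\delta}v^2|w|^2\le C\delta\,\mathfrak n(w).$$
For the other term we use the stability of maps with small image (cf. [JK]). By (2.2), $u_k$ maps each component of $\Omega'$ into a ball $B_{C\delta}(x_0)$. There $\Delta\operatorname{dist}^2(u_k,x_0)\ge|du_k|^2$. Testing with $\phi^2$, for $\phi$ vanishing on $\partial\Omega'$, gives
$$\int_{\Omega'}|du_k|^2\phi^2\le C\delta^2\int_{\Omega'}|\nabla\phi|^2 .$$
Take for $\phi$ the product of $|w|$ with a cut-off function equal to $1$ on $\Omega$. The right side is then at most
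$$C\delta^2\Big(\mathfrak n(w)+\int_{S^{nc}\cap\{R-1\le t\le R\}}|w|^2+\delta^{-2}\int_{v\mathsf d\le2\delta}v^2|w|^2\Big)\le C(\delta^2R+\delta)\,\mathfrak n(w).$$
This proves Claim 1.

Bend each nonconstant $\gamma_k^j$ on $\{v\mathsf d\le\delta\}$ into a curve $\hat\gamma$ of speed $O(v)$ which equals $u(p)$ where $v\mathsf d\le\delta/2$. On the other necks, and on the constant components, let $\hat\gamma$ be the limiting constant. Identify $T_{u_k}\mathcal N$ with $T_{\hat\gamma}\mathcal N$, and this with $T_{\gamma_k}\mathcal N$, by parallel transport.

On $\Omega$ the connections differ by $O(|du_k|+v)$. So by Claim 1, on $\Omega$ both $Q$ and $Q_\gamma$ agree with the Dirichlet integral up to $o(1)\mathfrak n(w)$. On $\{v\mathsf d>\delta\}$ we have $e^{-2\mathsf d/3}=o(1)v^2e^{-v\mathsf d}$. There $Q=Q_\gamma+o(1)\mathfrak n$ by (3.1).

Choose functions of $t$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $t\le R$, $\chi_1=0$ for $t\ge R^2$, and $|\dot\chi_i|\le C/(t\log R)$. On each constant component let $y$ be the mean of $w$ over its part of $S_0$, and let $y=0$ on $S^{nc}$. Put
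$$w^1=\chi_1(w-y),\qquad w^2=y+\chi_2(w-y).$$
We regard $w^1$ as a field along $u$ and $w^2$ as a field on the necks. Note that $\overline{w^2}\in\mathcal V_k$. We extend $\mathcal W_k$ to fields on the necks by using the full gradient.

**Claim 2.** $Q(w)=Q_u(w^1)+Q_\gamma(w^2)+o(1)\mathfrak n(w)$, and $\mathfrak n(w)\le C\big(\|w^1\|_{W^{1,2}(S)}^2+\mathcal W_k(w^2)\big)$.

We have the localization identity
$$|\nabla w^1|^2+|\nabla w^2|^2=|\nabla w|^2+(\dot\chi_1^2+\dot\chi_2^2)|w-y|^2 .$$
The inequalities of Hardy and Poincaré give $\int_{1\le t\le R^2}t^{-2}|w-y|^2\le C\mathfrak n(w)$. So the last term contributes $o(1)\mathfrak n(w)$. The same bound, with $|du|\le Ce^{-t}$, $v\to0$ and Claim 1, shows that the lower order terms of $Q_u(w^1)$ on $\{t\ge R\}$ and of $Q_\gamma(w^2)$ on $\{t\le R^2\}$ are $o(1)\mathfrak n(w)$. Since $u_k\to u$ smoothly on $\{t\le R^2\}$, Claim 2 follows.

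*Upper bound.* On the constant components $Q_u(w^1)\ge c\|w^1\|^2_{W^{1,2}}$ by Poincaré's inequality. On $S^{nc}$ the same holds after imposing $\operatorname{Ind}^*(u|_{S^{nc}})$ linear conditions.

The form $Q_\gamma-\epsilon\mathcal W_k$ splits orthogonally into its parts on $\overline{w^2}$ and on $w^2-\overline{w^2}$. The second part is nonnegative because $v\to0$. The first is nonnegative after imposing $\operatorname{Ind}^*(I_k-\epsilon\mathcal W_k)$ linear conditions. Under all these conditions, Claim 2 gives $Q(w)\ge(c\epsilon-o(1))\mathfrak n(w)$. This proves the upper bound.

*Lower bound.* Extend $X\in\mathcal V_k$ to $S_0$ by its endpoint values. The same estimates give $Q(X^2)\le I_k(X)+o(1)\mathcal W_k(X)$, and $X^2$ vanishes on $S^{nc}\cap\{t\le R\}$. For large $R$, this set supports a negative space of $Q_u$ of dimension $\operatorname{Ind}(u)$. Since the supports are disjoint, the two contributions add.

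*The inequalities (1.2).* Let all $L^j$ be finite. On a neck with fixed endpoints, the rescaled forms $T_k^j(I_k\pm\epsilon\mathcal W_k)$ converge. For small $\epsilon$ and large $k$, the one with the plus sign has index at least $\operatorname{Ind}(\gamma_\infty^j)$. The other has extended index at most $\operatorname{Ind}^*(\gamma_\infty^j)$. Restricting to fields with $X|_P=0$ gives the lower bound.

For the upper bound, impose $X=0$ at each constant component of the base map. This costs $n$ conditions, which is the nullity of that component. Under the stated hypothesis, all necks with $L^j>0$ now have fixed endpoints. On the other necks the form is $(1-\epsilon)\int|\dot X|^2$. This is positive definite, because $\Sigma_k$ is connected and $X$ vanishes at the base. ∎

## 5 Appendix: A Bubble at a Point of a Collar

We prove Proposition 1.5. Let $\mathcal N=(\mathbb R/\frac{3\pi}2\mathbb Z)\times S^2\times\mathbb T^m$. Near $\{y=0\}$, where $y\in\mathbb T^m$, give it the metric
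$$(1-|y|^2)\,d\psi^2+(1+|y|^2)\,g_{S^2}+|dy|^2 .$$
If $\psi$ is a harmonic map to the circle and $\phi$ is meromorphic, then $(\psi,\phi,0)$ is harmonic. Its second variation splits into three parts:

* the Dirichlet integral of the circle component;
* a nonnegative form whose kernel is $H^0(\phi^*TS^2)$;
* $m$ copies of $\int|df|^2+(|d\phi|^2-|d\psi|^2)f^2$.

In particular its index is a multiple of $m$.

Let $s_k\downarrow0$, and let $\Sigma_k$ be the genus two curve $w^2=(x^2-s_k^2)(1-x^4)$. It degenerates to a curve with one nonseparating node, whose normalization is a torus. The collar is parametrized by $x=s_k\cosh z$, where $z\in\mathbb C/2\pi i\mathbb Z$ and $|\operatorname{Re}z|\le T+O(1)$, with $T=\log(1/s_k)$.

Consider the map to the circle which is constant off the collar and winds once, linearly in $\operatorname{Re}z$, along it. Let $\psi_k$ be the harmonic map homotopic to it, normalized to vanish at $z=0$. Its energy is $O(1/T)$, so its oscillation off the collar tends to $0$. On the collar it differs by $o(1)$ from an affine function of $\operatorname{Re}z$ with total increment $3\pi/2$.

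For $\tau>0$ put
$$\phi_k=x+\frac{s_k^{1+2\tau}}{x-s_k}=x+\frac{s_k^{2\tau}}{\cosh z-1},\qquad u_k=(\psi_k,\phi_k,0).$$
The function $\phi_k$ has degree four, so the energies are bounded. The limit does not depend on $\tau$. It consists of:

* the base map $x$, of degree two on the torus;
* one bubble $z\mapsto2/z^2$, which forms at $z=0$ at the scale $s_k^\tau$;
* two geodesic segments of length $3\pi/4$ in the circle factor.

The base map and the bubble have index $0$. By Riemann–Roch their nullities are $1+8$ and $1+10$. Along the segments, the sectional curvature is $1$ in the $y$-directions and $0$ in the $S^2$-directions. Since $3\pi/4<\pi$, the segments have extended index $0$. So the right side of (1.2) equals $20$.

The surface $S$ has one more component: the constant sphere with coordinate $e^z$. Three necks meet there. Two have modulus $T+O(1)$ and carry the segments. The third has modulus $\tau T+O(1)$ and limiting length $0$, and leads to the bubble.

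After rescaling, $T I_k$ converges on $\mathcal V_k$. The limit is positive definite on fields which vanish at the central vertex. Its minimum over fields with value $X_0$ at that vertex is $(\frac1\tau+2)|X_0|^2$ for $X_0$ tangent to $\{y=0\}$. For $X_0$ in the $m$ normal directions it is
$$\Big(\frac1\tau+2\cdot\frac{3\pi}4\cot\frac{3\pi}4\Big)|X_0|^2=\Big(\frac1\tau-\frac{3\pi}2\Big)|X_0|^2 .$$

Apply Theorem 1.4 with small $\epsilon$. For $\tau<\frac2{3\pi}$ it gives $\operatorname{Ind}(u_k)\le20$. For $\tau>\frac2{3\pi}$ it gives $m\le\operatorname{Ind}(u_k)\le m+20$. The index is a multiple of $m\ge21$, so for large $k$
$$\operatorname{Ind}(u_k)=\begin{cases}0,&\tau<\frac2{3\pi},\\[2pt] m,&\tau>\frac2{3\pi}.\end{cases}$$
This proves Proposition 1.5. ∎
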